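# Closed Hypersurfaces of Constant Special Lagrangian Curvature

Claude

*Autonomous unpublished manuscript*

**Abstract:** The complete convex hypersurfaces of constant special Lagrangian curvature in a closed, negatively curved manifold $N$ compactify to a lamination. When $N$ is $3$-dimensional, Labourie showed that the closed leaves are dense and constructed ergodic measures of full support. We prove both statements in every dimension when $\pi_1(N)$ is cubulated, and the second for every closed hyperbolic manifold. The first does not hold in general: for complex hyperbolic manifolds of complex dimension at least $3$, the closed leaves are nowhere dense. The main step is a closing theorem for flat conformal structures with holonomy in a prescribed lattice, and for their analogues in variable curvature.

## 1 - Introduction.

The closed geodesics of a closed, negatively curved manifold are dense in the space of all geodesics, and they approximate a great many ergodic measures. Gromov proposed in [9] that the solutions of geometric elliptic equations be studied in the same way, as the leaves of one compact lamination. The purpose of this paper is to do so for convex hypersurfaces of arbitrary dimension.

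The model is Labourie's theory of $k$-surfaces, that is, convex surfaces of constant extrinsic curvature $k\in\,]0,1[$ in a closed $3$-manifold of curvature at most $-1$ (see [3] for a survey). He proved in [12] that they compactify to a lamination. He proved in [13] that this lamination is stable, that its generic leaf is dense and that its closed leaves are dense. In [14], for metrics which deform to a hyperbolic one, he constructed infinitely many ergodic transverse measures of full support.

Smith introduced special Lagrangian curvature in [23] in order to extend this theory to higher dimensions. In [22] he showed that flat conformal structures of hyperbolic type over closed manifolds yield equivariant hypersurfaces of constant special Lagrangian curvature. In [24] he solved the asymptotic Plateau problem for these *$k$-hypersurfaces* in variable curvature, and deduced that their lamination is stable. He also asked how far the dynamical study of $k$-surfaces can be carried into higher dimensions [24, Section 1.3].

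The remaining difficulty is the supply of closed leaves. A closed $k$-hypersurface in $\mathbb H^{n+1}/\Gamma$ amounts to a flat conformal structure over a closed $n$-manifold with holonomy in $\Gamma$. Density requires that every compact piece of every developing map, however it overlaps itself, should occur in such a structure. For $n\geqslant 3$, this must be achieved without the cutting and pasting of surfaces along curves.

Throughout, $N$ is a closed, connected Riemannian manifold of dimension $n+1\geqslant3$ and sectional curvature at most $-1$. Its universal cover is $X$, its fundamental group is $\Gamma$, and $S=\partial_\infty X$. We fix $k\in\,]0,1[$ and denote by $\mathcal L$ the compact lamination of marked $k$-hypersurfaces of $N$ (see Section 2). The group $\Gamma$ is **cubulated** if it acts properly and cocompactly on a CAT(0) cube complex.

**Theorem 1.1**

*If $\Gamma$ is cubulated, then the closed $k$-hypersurfaces of $N$ are dense in $\mathcal L$.*

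*Remark:* The hypothesis holds for all $N$ of dimension $3$ [5]. In higher dimensions it holds for arithmetic hyperbolic manifolds of simplest type [4], for Gromov–Thurston manifolds built from these [8], and for strict hyperbolisations [15]. The metric may be any metric of curvature at most $-1$.

**Theorem 1.2**

*Suppose that $\Gamma$ is cubulated, or that $N$ has constant curvature. Then $\mathcal L$ carries uncountably many ergodic invariant probability measures of full support. In the cubulated case, they may be chosen to be limits of normalised volume measures of closed $k$-hypersurfaces.*

The generic leaf of $\mathcal L$ is dense for every $N$ (Lemma 7.1). The density of closed leaves, on the other hand, depends on the fundamental group.

**Theorem 1.3**

*If $\Gamma$ is isomorphic to a cocompact lattice of $\mathrm{PU}(m,1)$, where $m\geqslant 3$, then the union of the closed leaves is nowhere dense in $\mathcal L$.*

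*Remark:* We do not decide whether closed leaves are dense for complex hyperbolic surfaces, or for real hyperbolic manifolds which are not known to be cubulated.

Theorems 1.1 and 1.2 rest on the following closing theorem.

**Theorem 1.4**

*Suppose that $\Gamma$ is cubulated. Let $Y$ be a connected $n$-manifold, let $\varphi:Y\to S$ be a local homeomorphism, and let $K\subseteq Y$ be compact. There exist a connected manifold $Y'$, a local homeomorphism $\varphi':Y'\to S$ and a subgroup $H\subseteq\Gamma$ such that:*

*(i) $H$ acts freely, properly and cocompactly on $Y'$, and $\varphi'$ is equivariant; and*

*(ii) a neighbourhood of $K$ has an embedding $\iota$ into $Y'$ such that $\varphi'\circ\iota=\varphi$, and $\iota(K)$ projects injectively to $Y'/H$.*

*Remark:* When $N$ is hyperbolic, $Y'/H$ is a closed Möbius manifold whose holonomy lies in the given lattice and which contains a conformal copy of $K$.

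To prove Theorem 1.4, we imitate the description by Kulkarni and Pinkall [11] of a Möbius manifold as a union of round balls. The balls are replaced by half-spaces of the cube complex, and their overlaps are recorded by a finite object which we call a shell. The shell is then closed up by the canonical completion and retraction of Haglund and Wise [10], which descends from Scott's reflection argument [20] and is available by Agol's theorem [2]. That construction is usually applied to local isometries, which yield only injective developing maps. The new observation is that it needs only the squares lying along the boundary, and that omitting the others allows arbitrary developing maps. Theorem 1.2 uses the Baire category method of Sigmund [21]. Theorem 1.3 combines a Hartogs argument with the embedding theorem of Boutet de Monvel [6].

The sections are organised as follows:

(a) Sections 2 and 3 describe the topology of $\mathcal L$ in terms of developing maps;

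(b) Sections 4 to 6 introduce shells and prove Theorem 1.4;

(c) Section 7 treats connected sums and invariant measures;

(d) Section 8 proves Theorems 1.1 and 1.2; and

(e) Section 9 proves Theorem 1.3.

## 2 - Hypersurfaces and Asymptotic Plateau Problems.

Let $e:Y\to X$ be a connected, immersed hypersurface with positive principal curvatures $\kappa_1,\dots,\kappa_n$. Its **Gauss lift** is its exterior unit normal $\hat e:Y\to UX$. We give $Y$ the metric and volume induced by $\hat e$. Let $\theta=(n-1)\pi/2$ and let $r>\tan(\theta/n)$. We say that $(Y,e)$ is a **$k$-hypersurface** if $Y$ is complete and
$$\sum_{i=1}^n\arctan(r\kappa_i)=\theta .$$
Here, as in [24], the constant $r$ is recorded by a normalised curvature $k\in\,]0,1[$. A **tube** is a connected covering of the unit normal bundle of a complete geodesic.

Let $\mathcal S$ be the space of Gauss lifts of $k$-hypersurfaces and of tubes, each with a marked point. It is metrisable in the smooth Cheeger/Gromov topology. We define $\mathcal L=\mathcal S/\Gamma$. A **leaf** is obtained by varying the marked point. It is **closed** if the map $Y\to UN$ factors through a covering of a closed manifold by $Y$.

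An asymptotic Plateau problem, or simply a **problem**, is a connected Hausdorff $n$-manifold $Y$ with a local homeomorphism $\varphi:Y\to S$. We write $\varphi$ for all such maps when no confusion can arise. A problem is of **hyperbolic type** unless it is isomorphic to $S$ or to the complement of a point. An **embedding** of problems is a continuous injection commuting with $\varphi$, and preserving marked points when these are given. When there is one, we say that the target **contains** the source.

Each element of $\mathcal S$ defines a marked problem, where $\varphi(y)$ is the end-point of the geodesic ray tangent to $\hat e(y)$. We use the following results.

**Theorem 2.1 [Labourie, Smith]**

*(i) The map $(Y,\hat e,y)\mapsto\hat e(y)$ is proper from $\mathcal S$ to $UX$. In particular, $\mathcal L$ is compact.*

*(ii) The above construction is a bijection from $\mathcal S$ onto the set of isomorphism classes of marked problems of hyperbolic type. Tubes correspond to coverings of the complement of two points.*

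*(iii) Given any homeomorphism $S\to\partial_\infty\mathbb H^{n+1}$, the resulting bijection from $\mathcal S$ to the corresponding space for $\mathbb H^{n+1}$ is a homeomorphism.*

Assertion (i) is proven in [12] for $n=2$ and in [23] in general. Assertions (ii) and (iii) are Theorems 1.2.2 and 1.1.1 of [24]. We henceforth identify elements of $\mathcal S$ with marked problems. We also fix a homeomorphism of $S$ with the round sphere, so that we may speak of round balls and diameters. A **coordinate ball** in a problem is the image of a section of $\varphi$ over a round ball.

Two lifts through $\varphi$ of a map from a connected space coincide as soon as they agree at one point. We will often use the following consequence.

**(U)** *Let $\sigma:D\to Y$ be a section of $\varphi$. If $T\subseteq Y$ is connected, meets $\sigma(D)$ and satisfies $\varphi(T)\subseteq D$, then $T\subseteq\sigma(D)$. In particular, $\varphi$ is injective on $T$.*

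We call a problem **periodic** if a subgroup $H\subseteq\Gamma$ acts on it properly and cocompactly, with $\varphi$ equivariant. The action is free, since $\Gamma$ is torsion free. By uniqueness in (ii), a periodic problem of hyperbolic type has an equivariant solution, and therefore defines a closed leaf.

## 3 - Convergence.

**Lemma 3.1**

*Suppose that $(Y_j,y_j)$ converges to $(Y,y)$ in $\mathcal S$. Let $V$ be a connected, relatively compact, open neighbourhood of $y$. For large $j$ there are embeddings $\iota_j:V\to Y_j$ of unmarked problems such that:*

*(i) $\iota_j^{-1}(y_j)\to y$;*

*(ii) $(Y_j,\iota_j(z_j))\to(Y,z)$ whenever $z_j\to z$ in $V$; and*

*(iii) the pull-backs through $\iota_j$ of the volume measures converge weakly on $V$ to that of $Y$.*

**Proof:** Let $\alpha_j$ be convergence mappings, so that $\hat e_j\circ\alpha_j\to\hat e$ smoothly and $\varphi\circ\alpha_j\to\varphi$ locally uniformly. The equidistant hypersurfaces at distance $1$ are strictly convex immersions, and they converge smoothly. Over a fixed small neighbourhood of any point of $Y$, they are thus pieces of boundaries of convex sets. The maps $\varphi\circ\alpha_j$ are therefore injective on this neighbourhood for large $j$, and their local inverses converge to that of $\varphi$.

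It follows that there are maps $\beta_j:V\to Y$, converging uniformly to the inclusion, such that $\varphi\circ\alpha_j\circ\beta_j=\varphi$. Two points identified by $\beta_j$ are close and have the same image under $\varphi$, so $\beta_j$ is injective for large $j$. The maps $\iota_j=\alpha_j\circ\beta_j$ have the required properties. $\square$

We say that a marked problem $(P,y)$ is **eventually contained** in a sequence $(Y_j,y_j)$ if every connected, relatively compact, open neighbourhood of $y$ has a marked embedding in $(Y_j,y_j)$ for large $j$. By Lemma 3.1, if $\varphi(y_j)$ is constant, then a convergent sequence eventually contains its limit. The following converse is a variant of the a priori estimates of [24].

**Lemma 3.2**

*Suppose that $(P,y)$ is eventually contained in a sequence $(Y_j,y_j)$ of $\mathcal S$. After passing to a subsequence, one of the following holds:*

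*(i) the sequence converges to a marked problem containing $(P,y)$; or*

*(ii) for some $a\in S$, the marked problem $(S\setminus\{a\},\varphi(y))$ contains $(P,y)$ and is eventually contained in the sequence.*

**Proof:** By Theorem 2.1(iii), we may suppose that $X=\mathbb H^{n+1}$. Let $Y$ be a $k$-hypersurface or a tube. For $z\in Y$, the hyperplane orthogonal to $\hat e(z)$ bounds an open round ball $D(z)$ containing $\varphi(z)$. The corresponding half-space lifts to the end of $Y$, so $\varphi$ has a section over $D(z)$ passing through $z$ (see [24, Section 2]).

Let $w$ be the horospherical support function of $Y$. That is, $e^{w(z)}$ is the density at $\varphi(z)$ of the Poincaré metric of $D(z)$ relative to the round metric $g$. Recall from [7] that $\hat e$ is determined by the $1$-jet of $w$, and that $e^{2w}\varphi^*g=\mathrm I+2\mathrm{II}+\mathrm{III}$. In particular, $e^{2w}\varphi^*g$ dominates the metric of $Y$.

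We first bound $w$ from above. Suppose that $\varphi$ has a section over the closure of a round ball $D$. Let $v$ be the support function of the hyperplane bounded by $\partial D$. Since $v$ tends to $+\infty$ at $\partial D$, the function $w-v$ attains a maximum $t$ in $D$.

Suppose that $t>0$. Then $v+t$ is the support function of an equidistant hypersurface with principal curvatures $\tanh(t)$, and this hypersurface is tangent to $Y$ at the point of maximum. The inequality $w\leqslant v+t$ says that the tangent horoballs of $Y$ contain those of the equidistant hypersurface. Thus $e(Y)$ lies locally on its convex side. This is impossible for a tube. For a $k$-hypersurface, it yields
$$\tanh(t)\leqslant\min_i\kappa_i\leqslant\tan(\theta/n)/r<1.$$
The support functions $w_j$ of the $Y_j$ are therefore uniformly bounded above on compact subsets of $P$. Consequently, each such subset stays at bounded distance from $y_j$ in $Y_j$.

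Suppose that $e_j(y_j)$ has a bounded subsequence. By Theorem 2.1(i), a subsequence of $(Y_j,y_j)$ converges. By the distance bound and Lemma 3.1, every connected, relatively compact neighbourhood of $y$ in $P$ embeds in the limit. These embeddings are compatible by uniqueness of lifts, and (i) follows.

Otherwise, since the Poincaré density of $D(y_j)$ at $\varphi(y)$ is bounded, we may suppose that $S\setminus D(y_j)$ shrinks to a point $a$. Let $\sigma_j$ be the section over $D(y_j)$ through $y_j$. The intersection of two round balls is connected, so $\sigma_j$ agrees with a fixed section of $P$ through $y$ wherever both are defined.

The set $P\setminus\varphi^{-1}(a)$ is connected. By (U), each of its compact subsets lies in the image of $\sigma_j$ for large $j$. Hence $\varphi$ is injective on this set, and therefore on $P$. Finally, $a\notin\varphi(P)$, for otherwise $\sigma_j$ would extend over $S$ and $Y_j$ would not be of hyperbolic type. This proves (ii). $\square$

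We now show that every open condition can be enforced by a compact piece of a developing map.

**Lemma 3.3**

*Let $\mathcal O\subseteq\mathcal S$ be open and non-empty. There is a marked problem $(P,y)$, relatively compact in some other problem, such that:*

*(i) $\varphi:P\to S$ is surjective and not injective; and*

*(ii) every marked problem containing $(P,y)$ belongs to $\mathcal O$.*

We call $P$ a **pattern** for $\mathcal O$, and also for its image in $\mathcal L$.

**Proof:** Let $\Delta\subseteq S$ be a closed round ball. By pushing fingers out of an interior collar of $\partial\Delta$, we extend this collar to an immersion $\partial\Delta\times[0,1[\,\to S$ which maps $\partial\Delta\times[0,1/2]$ non-injectively into $\Delta$, and which maps $\partial\Delta\times\,]0,3/4[$ onto $S$. We call this a **plug**. Any closed coordinate ball over $\Delta$ in a problem may be replaced by a plug.

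Choose $(Y,y)\in\mathcal O$, and exhaust $Y$ by compact, connected neighbourhoods $K_j$ of $y$. Replace by plugs finitely many small, disjoint coordinate balls outside $K_j$, chosen so that every point of $\partial K_j$ is close to one of them. We obtain a problem with a connected, relatively compact, open subset $P_j\supseteq K_j$ which satisfies (i) and has the following property. Every $q\in\partial K_j$ lies in a connected set $T_q\subseteq P_j$ on which $\varphi$ is not injective and whose image has diameter less than $1/j$. Indeed, we take for $T_q$ a short path from $q$ to a plug, together with the first half of that plug.

Let $(Y_j,y_j)$ be any marked problem containing $(P_j,y)$. We claim that $(Y_j,y_j)\to(Y,y)$. This proves the lemma, since it forces some $P_j$ to satisfy (ii).

Suppose that a problem $Q$ strictly containing $Y$ is eventually contained in a subsequence. Let $c$ be a path in $Q$ from $y$ to a point outside $Y$. A fixed neighbourhood of $c$ embeds in $Y_j$ for large $j$ in the subsequence. There is thus $\epsilon>0$, independent of $j$, such that each point of the image of $c$ in $Y_j$ is the centre of a coordinate ball of radius $\epsilon$. Let $q$ be the first point where $c$ meets $\partial K_j$. The embeddings of $c$ and of $P_j$ in $Y_j$ agree up to $q$. For $1/j<\epsilon$, the set $T_q$ then contradicts (U).

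There is therefore no such $Q$. Since $Y$ is of hyperbolic type, Lemma 3.2 shows that every subsequence has a further subsequence converging to $(Y,y)$. The claim follows. $\square$

## 4 - Cube Complexes.

In Sections 4 to 6, $\Gamma$ is cubulated. By Agol's theorem [2], a finite index subgroup $\Gamma_0$ acts on the cube complex with special quotient in the sense of [10]. In particular, $\Gamma$ is residually finite. After subdividing once, we may suppose that the hyperplanes of the quotient are embedded, and that they neither self-osculate nor inter-osculate.

Let $\mathcal C$ be the vertex set of the CAT(0) complex, with the edge metric. Let $\Lambda$ be the finite set of hyperplanes of the quotient, and write $s\sim t$ when $s,t\in\Lambda$ cross. We label each edge by its hyperplane in $\Lambda$. This labelling is $\Gamma_0$-invariant and has the following properties.

**(L1)** The edges at a vertex $x$ have distinct labels. We denote the set of these labels by $\Lambda(x)$, and the other end of the edge labelled $s$ by $xs$.

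**(L2)** Two edges $s,t\in\Lambda(x)$ span a square if and only if $s\sim t$. In this case $t\in\Lambda(xs)$, $s\in\Lambda(xt)$ and $xst=xts$.

The **half-space** $\mathfrak h(x,s)$ is the set of vertices closer to $xs$ than to $x$. Opposite edges of a square, oriented in the same way, define the same half-space. For a half-space $\mathfrak h$, let $R(\mathfrak h)$ be the set of vertices outside $\mathfrak h$ which are adjacent to it. We recall the following standard facts (see [18] and [19]).

**(C1)** The sets $\mathfrak h$, $\mathcal C\setminus\mathfrak h$ and $R(\mathfrak h)$ are convex. Finite sets have finite convex hulls. Finitely many convex sets which meet pairwise have a common vertex (the Helly property). A non-empty convex set $A$ has a unique vertex closest to a given vertex $z$, and this vertex lies on a geodesic from $z$ to each vertex of $A$.

**(C2)** If $s\neq t$ and $\mathfrak h(x,s)$ meets $\mathfrak h(x,t)$, then $s\sim t$. If two half-spaces divide $\mathcal C$ into four non-empty parts, then their hyperplanes cross in a square.

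**(C3)** Let $p$ be a locally injective map of a connected graph into the $1$-skeleton. Suppose that any two adjacent edges whose images span a square lie in a $4$-cycle mapped onto that square. Then $p$ is an isomorphism onto a convex subgraph.

Assertion (C3) holds because any path may be turned into any geodesic with the same ends by moves across squares and deletions of backtracks, and all these moves lift.

The space $\mathcal C$ is Gromov hyperbolic, and its boundary is equivariantly identified with $S$. For $A\subseteq\mathcal C$, let $\partial_\infty A$ be its set of accumulation points in $S$. We define
$$U(\mathfrak h)=S\setminus\partial_\infty(\mathcal C\setminus\mathfrak h).$$
The set $\mathfrak h\cup U(\mathfrak h)$ is open in $\mathcal C\cup S$. The sets $U(\mathfrak h)$ will play the role of round balls.

**Lemma 4.1**

*(i) A geodesic ray from $x\in\mathcal C$ to $\xi\in S$ enters some half-space $\mathfrak h(x,s)$ such that $\xi\in U(\mathfrak h(x,s))$.*

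*(ii) Every neighbourhood of $\xi$ in $\mathcal C\cup S$ contains $\mathfrak h\cup R(\mathfrak h)\cup U(\mathfrak h)$ for some half-space $\mathfrak h$ such that $\xi\in U(\mathfrak h)$.*

**Proof:** Let $\mathfrak k$ be a half-space not containing $x$. By (C1), $\mathfrak k\subseteq\mathfrak h(x,s)$, where $s$ labels the first edge of a shortest path from $x$ to $\mathfrak k$. The ray enters infinitely many half-spaces, so infinitely many of these lie in the same $\mathfrak h(x,s)$. The distance from the ray to the convex set $\mathcal C\setminus\mathfrak h(x,s)$ then tends to infinity. By hyperbolicity, this set does not accumulate at $\xi$. This proves (i).

Now apply (i) to later and later tails of a fixed ray. Only finitely many hyperplanes meet a bounded set, so the resulting half-spaces leave every bounded set. They are convex and accumulate at $\xi$, and so they shrink to $\xi$. This proves (ii). $\square$

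## 5 - Shells.

**Definition 5.1**

*A **shell** is a set $B$ together with a map $p:B\to\mathcal C$ and the following data. Each $b\in B$ has disjoint sets $I(b),O(b)\subseteq\Lambda(p(b))$ of **inner** and **outer** labels. For each $s\in I(b)$ there is an element $bs\in B$, with $p(bs)=p(b)s$, $s\in I(bs)$ and $(bs)s=b$. We require that, for all $u\in O(b)$:*

*(S1) if $s\in I(b)$ and $s\sim u$, then $u\in O(bs)$; and*

*(S2) if $s,t\in I(b)$, $s\sim u$, $t\sim u$ and $s\sim t$, then $t\in I(bs)$, $s\in I(bt)$ and $bst=bts$.*

*The shell is **complete** if $I(b)\cup O(b)=\Lambda(p(b))$ for all $b$.*

*Remark:* A convex subset of $\mathcal C$ is a complete shell, whose outer labels are those of the edges leaving it. Condition (S2) concerns only squares adjacent to an outer edge. A connected shell therefore need not embed in $\mathcal C$.

Fix $u\in\Lambda$. Consider the graph whose vertices are the elements $b$ with $u\in O(b)$, and where $b$ is joined to $bs$ whenever $s\in I(b)$ and $s\sim u$. A **face** with label $u$ is a connected component $F$ of this graph.

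The half-space $\mathfrak h_F=\mathfrak h(p(b),u)$ is independent of $b\in F$, and we write $U_F=U(\mathfrak h_F)$. By (S2) and (C3), $p$ maps $F$ isomorphically onto a convex subgraph of $R(\mathfrak h_F)$. For $z\in\mathfrak h_F$, let $b_F(z)$ be the vertex of $F$ whose image is closest to $z$. For $b\in B$, define the convex set
$$E(b)=\mathcal C\setminus\bigcup_{s\in I(b)}\mathfrak h(p(b),s).$$
We say that two faces **touch** if they have a common vertex.

**Lemma 5.2**

*(i) If $z\in\mathfrak h_F$, then $z\in E(b_F(z))$.*

*(ii) If $F$ and $F'$ touch, and if $z\in\mathfrak h_F\cap\mathfrak h_{F'}$, then $b_F(z)=b_{F'}(z)$.*

*(iii) Every compact subset of $U_F$ has a neighbourhood in $\mathcal C\cup S$ on whose vertices $b_F$ takes only finitely many values.*

**Proof:** Suppose that $b\in F$, $s\in I(b)$ and $z\in\mathfrak h_F\cap\mathfrak h(p(b),s)$. By (C2), $s$ crosses the label of $F$. Thus $bs\in F$, and $p(bs)$ is closer to $z$ than $p(b)$ is. This proves (i).

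If $b$ also belongs to $F'$ and $z\in\mathfrak h_{F'}$, then the same argument shows that $bs\in F'$. Repeating this step, we reach a common vertex $b$ with $z\in E(b)$. No edge of either face at $b$ leads closer to $z$. By convexity, $b_F(z)=b=b_{F'}(z)$, which proves (ii).

If (iii) fails, then there are vertices $z_j\to\xi\in U_F$ such that $p(b_F(z_j))$ leaves every finite set. These points lie on geodesics from a fixed vertex of $p(F)$ to $z_j$, so they also converge to $\xi$. This is absurd, since they lie outside $\mathfrak h_F$. $\square$

We define the **ideal boundary** of $B$ by
$$\Omega(B)=\Big(\bigsqcup_F\,\{F\}\times U_F\Big)\Big/\approx,$$
where $(F,\xi)\approx(F',\xi')$ if and only if $\xi=\xi'$ and $F$ touches $F'$.

**Lemma 5.3**

*The relation $\approx$ is an equivalence relation, $\Omega(B)$ is Hausdorff, and $\varphi(F,\xi)=\xi$ defines a local homeomorphism from $\Omega(B)$ to $S$.*

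**Proof:** Suppose that $F$ touches $F'$ and $F''$, and that $\xi\in U_F\cap U_{F'}\cap U_{F''}$. A vertex $z$ close to $\xi$ lies in all three half-spaces. By Lemma 5.2(ii), $b_{F'}(z)=b_F(z)=b_{F''}(z)$, so that $F'$ touches $F''$. The relation is thus transitive.

The charts $\{F\}\times U_F$ are glued by the identity along open sets, so $\varphi$ is a local homeomorphism. Two distinct points with the same image lie in charts whose faces do not touch, and such charts are disjoint. Hence $\Omega(B)$ is Hausdorff. $\square$

**Lemma 5.4**

*Let $B$ be a complete shell on which $\Gamma_0$ acts by automorphisms, with $p$ equivariant and with finitely many orbits. Then $\Gamma_0$ acts properly and cocompactly on $\Omega(B)$.*

**Proof:** Let $L\subseteq U_F$ and $L'\subseteq U_{F'}$ be compact, and let $T,T'\subseteq B$ be the finite sets of values given by Lemma 5.2(iii). Suppose that $\gamma(F,\xi)\approx(F',\gamma\xi)$, where $\xi\in L$ and $\gamma\xi\in L'$. For $z$ close to $\xi$, Lemma 5.2(ii) yields $\gamma b_F(z)=b_{F'}(\gamma z)$. Thus $\gamma p(T)$ meets $p(T')$. This holds for only finitely many $\gamma$, and properness follows.

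Now choose $b\in B$ and $\xi\in\partial_\infty E(b)$. Since $E(b)$ is convex and contains $p(b)$, it contains a ray from $p(b)$ to $\xi$. By Lemma 4.1(i), this ray enters some $\mathfrak h(p(b),u)$ with $\xi\in U(\mathfrak h(p(b),u))$. By definition of $E(b)$, $u\notin I(b)$. By completeness, $u\in O(b)$.

The sets $U_F$, for $F$ containing $b$, therefore cover $\partial_\infty E(b)$. These faces all touch one another, so their charts define a section over $\partial_\infty E(b)$. Let $L_b\subseteq\Omega(B)$ be its image, which is compact.

Finally, given $(F,\xi)\in\Omega(B)$, choose vertices $z_j\to\xi$. By Lemma 5.2(iii), we may suppose that $b_F(z_j)$ is a constant $b$. By Lemma 5.2(i), $\xi\in\partial_\infty E(b)$, so that $(F,\xi)\in L_b$. The compact sets $L_b$ thus cover $\Omega(B)$, and they form finitely many orbits. $\square$

## 6 - The Closing Theorem.

**Lemma 6.1**

*Let $(Y,\varphi)$ be a problem and let $K\subseteq Y$ be compact. There is a finite shell $B$ such that $\Omega(B)$ is isomorphic over $S$ to an open neighbourhood of $K$.*

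**Proof:** Fix a vertex $o$ and a metric on the compact space $\mathcal C\cup S$. For $x\in\mathcal C$, let $\rho(x)$ be a closest point of $S$ to $x$. Note that $\rho(x)\to\xi$ as $x\to\xi\in S$.

By Lemma 4.1(ii) and compactness, there are finitely many half-spaces $\mathfrak h_i$, and sections $\sigma_i:D_i\to Y$ over round balls, with the following properties. Writing $U_i=U(\mathfrak h_i)$ and $R_i=R(\mathfrak h_i)$,
$$o\notin\mathfrak h_i,\qquad U_i\cup\rho(\mathfrak h_i\cup R_i)\subseteq D_i,\qquad K\subseteq\bigcup_i\sigma_i(U_i).$$
We choose such a family with as few members as possible. Let $u_i$ be the label of the edges entering $\mathfrak h_i$.

Write $i\bowtie j$ if $\sigma_i$ and $\sigma_j$ agree at some point. They then agree on all of $D_i\cap D_j$. Hence:

(a) if $i\bowtie j$, $i\bowtie l$ and $D_i\cap D_j\cap D_l\neq\emptyset$, then $j\bowtie l$.

By minimality:

(b) if $i\bowtie j$ and $\mathfrak h_i\subseteq\mathfrak h_j$, then $i=j$.

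Define the convex sets
$$A_i'=R_i\setminus\bigcup_{l\bowtie i}\mathfrak h_l.$$
Applying (a) at the point $\rho(x)$ shows that:

(c) if $i\bowtie j$ and $x\in A_i'\cap R_j$, then $x\in A_j'$.

We next prove the following statement, which includes the case $i=j$:

(d) if $i\bowtie j$ and $\mathfrak h_i\cap\mathfrak h_j\neq\emptyset$, then $A_i'\cap A_j'\neq\emptyset$.

By (c) and the Helly property, it suffices to show that $R_i$, $R_j$ and the sets $\mathcal C\setminus\mathfrak h_l$, for $l\bowtie i$, meet pairwise. The sets $\mathcal C\setminus\mathfrak h_l$ all contain $o$. If $i\neq j$, then by (b) the half-spaces $\mathfrak h_i$ and $\mathfrak h_j$ divide $\mathcal C$ into four non-empty parts, so $R_i$ meets $R_j$ by (C2).

Suppose that $R_i\subseteq\mathfrak h_l$. The connected set $\mathcal C\setminus\mathfrak h_l$ contains $o$ and avoids $R_i$, so it avoids $\mathfrak h_i$. Then $i=l$ by (b), which is absurd. Suppose that $R_j\subseteq\mathfrak h_l$. Applying (a) at the image under $\rho$ of a vertex of $R_i\cap R_j$ gives $j\bowtie l$, and we obtain the same contradiction. This proves (d).

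Let $C$ be a finite convex set meeting each of the intersections in (d), and let $A_i=A_i'\cap C$. For $x\in A_i$, denote
$$x^i=(x,\sigma_i(\rho(x)))\in\mathcal C\times Y.$$
For $x\in A_i\cap A_j$, we have $x^i=x^j$ if and only if $i\bowtie j$. Let $B$ be the set of all the $x^i$, and let $p$ be the first projection. For $b\in B$ with $p(b)=x$, let $J(b)$ be the set of indices $i$ such that $x\in A_i$ and $b=x^i$. We define
$$O(b)=\{u_i\ |\ i\in J(b)\},\qquad I(b)=\{s\in\Lambda(x)\ |\ xs\in A_i\text{ for some }i\in J(b)\},$$
and, for such $s$ and $i$, we define $bs=(xs)^i$. Any two indices $i,j\in J(b)$ satisfy $i\bowtie j$. Thus $bs$ is well defined. Moreover, $A_i$ avoids $\mathfrak h_j$, so $I(b)$ and $O(b)$ are disjoint.

Suppose that $j\in J(b)$, $s\in I(b)$ and $s\sim u_j$. By (L2), $xs\in R_j$. By (c), $xs\in A_j$ and $bs=(xs)^j$. This proves (S1), and (S2) follows from the convexity of $A_j$. It also shows that the faces of $B$ are the sets $F_j=\{x^j\ |\ x\in A_j\}$, with labels $u_j$ and half-spaces $\mathfrak h_j$.

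Finally, let $\xi\in U_i\cap U_j$. Then $\mathfrak h_i$ meets $\mathfrak h_j$. By (d), $F_i$ touches $F_j$ if and only if $i\bowtie j$, that is, if and only if $\sigma_i(\xi)=\sigma_j(\xi)$. The map $(F_i,\xi)\mapsto\sigma_i(\xi)$ is therefore an isomorphism from $\Omega(B)$ onto $\bigcup_i\sigma_i(U_i)$. $\square$

**Lemma 6.2**

*For every finite shell $B$, there is a shell $\hat B$ satisfying the hypotheses of Lemma 5.4 such that $\Omega(B)$ embeds over $S$ in $\Omega(\hat B)$.*

**Proof:** For $b\in B$ and $s\in\Lambda$, let $b*s=bs$ if $s\in I(b)$, and let $b*s=b$ otherwise. We define $\hat B=B\times\mathcal C$, with $p(b,x)=x$ and
$$O(b,x)=\Lambda(x)\cap O(b),\qquad I(b,x)=\Lambda(x)\setminus O(b),\qquad (b,x)s=(b*s,xs).$$
If $s\notin O(b)$, then $s\notin O(b*s)$ and $b*s*s=b$, so inner edges can be reversed. Condition (S1) follows from (L2) and from (S1) for $B$.

To prove (S2), let $u\in O(b,x)$ and $s,t\in I(b,x)$ cross pairwise. If $t$ belonged to $O(b*s)$, then by (S1) it would belong to $O(b)$. Hence $t\in I(b*s,xs)$, and likewise $s\in I(b*t,xt)$. By (L2), it only remains to show that $b*s*t=b*t*s$.

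This follows from (S2) if both labels lie in $I(b)$, and it is trivial if neither does. Suppose that $s\in I(b)$ and $t\notin I(b)$. Then $t\notin I(bs)$, since otherwise (S2) at $bs$ would give $t\in I(b)$. Both sides are therefore equal to $bs$.

Thus $\hat B$ is a complete shell. The group $\Gamma_0$ acts on its second factor, with finitely many orbits.

The map $b\mapsto(b,p(b))$ sends each face $F$ of $B$ into a face $\hat F$ of $\hat B$ with the same half-space. The first projection sends $\hat F$ back into $F$, since each edge of $\hat F$ projects to an edge or a vertex of $F$. Consequently, $\hat F$ touches $\hat F'$ if and only if $F$ touches $F'$. The map $(F,\xi)\mapsto(\hat F,\xi)$ is therefore a well-defined embedding. $\square$

**Proof of Theorem 1.4:** We may suppose that $K$ is connected. By Lemmata 6.1 and 6.2, a connected neighbourhood of $K$ embeds in a component $Y'$ of $\Omega(\hat B)$. By Lemma 5.4, the stabiliser $H$ of $Y'$ in $\Gamma_0$ acts properly and cocompactly on $Y'$. It acts freely since it is torsion free. Only finitely many non-trivial elements $h\in H$ satisfy $hK\cap K\neq\emptyset$. By residual finiteness, we may replace $H$ by a finite index subgroup containing none of them. $\square$

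## 7 - Connected Sums and Invariant Measures.

Let $(Y,\varphi)$ and $(Y',\varphi')$ be problems, with open coordinate balls $\beta$ and $\beta'$. The pairs of fixed points of non-trivial elements of $\Gamma$ are dense in $S\times S$. After composing $\varphi'$ with a large power of a suitable element, we may thus suppose that $\varphi(\beta)\cup\varphi'(\beta')=S$.

Choose a closed round ball $\Delta\subseteq\varphi(\beta)$ whose interior contains $S\setminus\varphi'(\beta')$. Remove from $\beta$ the points over the interior of $\Delta$, remove from $\beta'$ the points over $S\setminus\Delta$, and glue along $\partial\Delta$. The result is a problem, which we call a **connected sum** of $Y$ and $Y'$.

**Lemma 7.1**

*For every $N$, the union of the leaves meeting an open subset of $\mathcal L$ is open, and the points whose leaves are dense form a residual subset of $\mathcal L$.*

**Proof:** The first assertion follows from Lemma 3.1(ii). Given two non-empty open sets, choose a pattern for each. Form the connected sum of problems containing these patterns, using balls disjoint from them. The resulting leaf meets both sets. The union of the leaves meeting a non-empty open set is thus open and dense, and we conclude by Baire's theorem. $\square$

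A Borel probability measure on $\mathcal L$ lifts, uniformly on each fibre, to the bundle of unit vectors tangent to the leaves. It is **invariant** if this lift is preserved by the leafwise geodesic flow. These are the measures which are locally the product of leafwise volume with an invariant transverse measure (see [1]). An invariant measure is **ergodic** if every Borel union of leaves has measure $0$ or $1$.

The density of one invariant measure with respect to another is essentially constant on almost every leaf. The ergodic measures are therefore the extreme points of the compact, convex, metrisable set of invariant measures. In particular, they form a $G_\delta$ subset of it.

If $Y$ is periodic and of hyperbolic type, then the normalised volume of $Y/H$ defines an ergodic measure $\mu_Y$. Let $\mathcal G$ be the set of those $\mu_Y$ for which $\varphi$ is surjective. For such $Y$, $\varphi$ is not injective.

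**Lemma 7.2**

*Let $Y$ be periodic and of hyperbolic type, with $\varphi$ surjective. Then no problem strictly contains $Y$.*

**Proof:** Suppose that $Q$ strictly contains $Y$, and let $z\in Q\setminus Y$ be a limit of points $z_i\in Y$. After passing to a subsequence, $z_i=h_ix_i$, where $x_i\to x\in Y$ and the $h_i\in H$ are distinct. We may also suppose that there are points $a^\pm\in S$ such that $h_i\to a^+$ locally uniformly on $S\setminus\{a^-\}$.

Choose $x'\in\varphi^{-1}(a^-)$, taking $x'=x$ if $\varphi(x)=a^-$. Let $\beta$ be a closed coordinate ball about $x'$. Since $\varphi^{-1}(a^-)$ is discrete and $n\geqslant2$, there is a compact, connected set $L\subseteq Y\setminus\varphi^{-1}(a^-)$, containing $\partial\beta$, such that $L\cup\beta$ is a neighbourhood of $x$.

Let $\sigma:D\to Q$ be a section through $z$ over a round ball, and let $D'$ be a smaller ball about $\varphi(z)$ with closure in $D$. For large $i$, the connected set $\sigma(D')$ meets $h_i(L\cup\beta)$ and is not contained in $h_i\beta$. It therefore meets $h_iL$. Since $\varphi(h_iL)$ shrinks to $a^+$, we find that $a^+\in D$ and, by (U), that $h_iL\subseteq\sigma(D)$ for large $i$.

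The complement of $\varphi(h_i\beta)$ also shrinks to $a^+$. The section $\sigma$ and the inverse of $\varphi|_{h_i\beta}$ thus join along $\varphi(h_i\partial\beta)$ to form a section over all of $S$. Hence $Q=S$, which is absurd because $\varphi$ is not injective. $\square$

**Lemma 7.3**

*Suppose that $\Gamma$ is cubulated, and let $\mathcal O\subseteq\mathcal L$ be open and non-empty. Every element of $\mathcal G$ is a limit of elements of $\mathcal G$ which give positive mass to $\mathcal O$.*

**Proof:** Let $\mu_Y\in\mathcal G$, where $Y$ is periodic under $H$. By Lemma 3.3 and Theorem 1.4, there is a problem $Y'$, periodic under some $H'$, containing a pattern $P$ for $\mathcal O$ as a relatively compact subset. Choose relatively compact coordinate balls $\beta\subseteq Y$ and $\beta'\subseteq Y'\setminus\overline P$.

By residual finiteness, we may suppose that the $H$-translates of $\overline\beta$ are disjoint, and that so are the $H'$-translates of $\overline P\cup\overline{\beta'}$. After translating $Y'$ by an element of $\Gamma$, we may suppose that $\beta$ and $\beta'$ are positioned for a connected sum. Let $(H_j)$ be a decreasing sequence of finite index subgroups of $H$ with trivial intersection. Since $H$ is infinite, $d_j=[H:H_j]$ tends to infinity.

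Perform the connected sum $\Gamma$-equivariantly on
$$(\Gamma\times_{H_j}Y)\sqcup(\Gamma\times_{H'}Y').$$
The quotient by $\Gamma$ is the closed manifold $M_j=(Y/H_j)\,\#\,(Y'/H')$. Let $Y_j$ be the component containing $P$. It is periodic, and it also contains $Y\setminus H_j\overline\beta$. Since $P$ is a pattern, $\mu_{Y_j}\in\mathcal G$ and $\mu_{Y_j}(\mathcal O)>0$. It remains to show that $\mu_{Y_j}\to\mu_Y$.

Let $f$ be a continuous function on $\mathcal L$, and let $\epsilon>0$. Choose a continuous, compactly supported function $\chi\geqslant0$ on $Y$ whose $H$-translates sum to $1$. By Lemmata 3.2 and 7.2, every sequence which eventually contains $Y$ converges to $Y$. By Lemma 3.1, there is therefore a connected, relatively compact, open set $V\supseteq\operatorname{Supp}\chi$ such that every problem $Z$ containing $V$ is of hyperbolic type and satisfies
$$\Big|\int_V\chi(z)f(Z,z)\,d\mathrm{Vol}_Z-\int_{Y/H}f\,d\mathrm{Vol}\Big|<\epsilon.$$

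Call a coset $H_jh$ good if $hV$ avoids $H_j\overline\beta$. The estimate then applies to $Z=h^{-1}Y_j$. Every other coset has a representative in the finite set of those $h$ for which $hV$ meets $\overline\beta$.

The functions $\chi\circ h^{-1}$, taken over the good cosets, descend to $M_j$. Their sum lies between $0$ and $1$. It equals $1$ outside the image of a compact set $L\subseteq Y_j$, consisting of a fundamental set for the second summand and of what remains of finitely many fixed translates of $\operatorname{Supp}\chi$.

For large $j$, the set $L$ has a connected neighbourhood in $Y_j$ which contains $P$ and is independent of $j$. By Lemmata 3.2 and 3.1, the volume of $L$ in $Y_j$ is bounded. Consequently,
$$\Big|\int_{M_j}f\,d\mathrm{Vol}-d_j\int_{Y/H}f\,d\mathrm{Vol}\Big|\leqslant\epsilon d_j+C,$$
where $C$ is independent of $j$. We divide by $d_j$, let $j\to\infty$, and then let $\epsilon\to0$. Applying the result to $f$ and to the constant function $1$ proves the convergence. $\square$

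## 8 - Main Results.

**Proof of Theorem 1.1:** Let $\mathcal O\subseteq\mathcal L$ be open and non-empty, and let $P$ be a pattern for $\mathcal O$. By Theorem 1.4, $P$ is contained in a periodic problem $Y$. Since $\varphi$ is surjective and not injective, $Y$ is of hyperbolic type and is not a tube. It thus defines a closed $k$-hypersurface in $N$. By Lemma 3.3, its leaf meets $\mathcal O$. $\square$

**Proof of Theorem 1.2:** Suppose first that $\Gamma$ is cubulated. Let $\mathcal M$ be the closure of $\mathcal G$, which is non-empty by the preceding proof. The ergodic measures form a $G_\delta$ subset of $\mathcal M$, which is dense because it contains $\mathcal G$. For each non-empty open set $\mathcal O$, the condition $\mu(\mathcal O)>0$ is open in $\mathcal M$, and it is dense by Lemma 7.3. By Baire's theorem, the ergodic measures of full support form a residual subset of $\mathcal M$.

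If this subset were countable, one of its points would be isolated in $\mathcal M$, and would therefore belong to $\mathcal G$. However, the support of an element of $\mathcal G$ is a compact leaf containing no tube, so it is not all of $\mathcal L$. The result follows in this case.

Suppose now that $N$ has constant curvature. Let $G$ be the identity component of the isometry group of $X$, and let $\Gamma^+=\Gamma\cap G$. By [4], $G$ contains a torsion-free, cubulated, cocompact lattice $\Gamma_1$. Let $\mathcal L_1$, $\mathcal G_1$ and $\mathcal M_1$ be the objects associated to $X/\Gamma_1$.

Let $\mathcal W$ be the quotient of $(\Gamma^+\backslash G)\times\mathcal S$ by the action $(g,s)\cdot\gamma=(g\gamma,\gamma^{-1}s)$ of $\Gamma_1$. This is a bundle over $\mathcal L_1$ with compact fibre $\Gamma^+\backslash G$. The formula $(g,s)\mapsto gs$ defines a continuous surjection $\mathcal W\to\mathcal L$.

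For $\mu\in\mathcal M_1$, lift $\mu$ to $\mathcal W$ using the Haar probability measure on the fibres, and let $\mathrm{Av}(\mu)$ be the image of this lift in $\mathcal L$. The map $\mathrm{Av}$ is continuous. Since $G$ acts by isometries, $\mathrm{Av}(\mu)$ is invariant. It has full support whenever $\mu$ does.

Let $\mu_Y\in\mathcal G_1$, where $Y$ is periodic under $H$. Given a Borel union of leaves of $\mathcal L$, the set of $g$ for which it contains the leaf of $gY$ is an $H$-invariant subset of $\Gamma^+\backslash G$. Since $H$ is closed and non-compact, this subset is null or conull by Moore's ergodicity theorem [17]. Thus $\mathrm{Av}(\mu_Y)$ is ergodic. Its support consists of translates of $Y$, and so it is not all of $\mathcal L$.

It follows as before that $\mathrm{Av}(\mu)$ is ergodic and of full support for all $\mu$ in a residual subset of $\mathcal M_1$. If $\nu$ has full support, then $\mathrm{Av}^{-1}(\nu)$ is closed and avoids $\mathcal G_1$, so it is nowhere dense. Countably many such sets cannot cover a residual set. We therefore obtain uncountably many measures. $\square$

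## 9 - Complex Hyperbolic Manifolds.

Suppose that $\Gamma$ is a cocompact lattice of $\mathrm{PU}(m,1)$, where $m\geqslant3$. We identify $S$ equivariantly with the unit sphere of $\mathbb C^m$, on which $\Gamma$ acts by CR automorphisms. We write only the first three coordinates of a point when the others vanish. Consider the $2$-spheres
$$\Sigma_1=\{(z,t,0)\in S\ |\ z\in\mathbb C,\ t\in\mathbb R\},\qquad\Sigma_2=\{(0,t,z)\in S\ |\ z\in\mathbb C,\ t\in\mathbb R\}.$$
They meet exactly at the two points $p_\pm=(0,\pm1,0)$. After a unitary change of coordinates, we may suppose that no non-trivial element of $\Gamma$ fixes $p_+$.

**Lemma 9.1**

*Let $f_1$ and $f_2$ be smooth CR functions on neighbourhoods in $S$ of $\Sigma_1$ and $\Sigma_2$ respectively. If $f_1=f_2$ near $p_-$, then $f_1(p_+)=f_2(p_+)$.*

**Proof:** By the Lewy extension theorem [16], each $f_i$ extends continuously to a neighbourhood of $\Sigma_i$ in the closed unit ball, holomorphically in the interior. The two extensions agree near $p_-$. For $t\in[-1,1]$, let $g_i(t)$ be the mean of $f_i$ over the circle of $\Sigma_i$ at height $t$. This function is continuous, and $g_i(1)=f_i(p_+)$.

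Let $t_0\in\,]-1,1[$, and let $\delta$ be slightly less than $\sqrt{1-t_0^2}$. For real $t$ near $t_0$, Cauchy's theorem gives
$$g_1(t)=\frac1{2\pi i}\int_{|z|=\delta}f_1(z,t,0)\,\frac{dz}z.$$
The right-hand side is holomorphic in $t$ near $t_0$. Thus $g_1$, and likewise $g_2$, is real analytic on $]-1,1[$.

For $t$ near $-1$, the discs bounded by both circles lie in the region where the extensions agree. Their common centre is $(0,t,0)$, so $g_1(t)=g_2(t)$. By analytic continuation $g_1=g_2$, and the result follows. $\square$

**Proof of Theorem 1.3:** Choose thin, connected neighbourhoods $V_1$ and $V_2$ of $\Sigma_1$ and $\Sigma_2$ in $S$, whose intersection is the disjoint union of neighbourhoods $W_\pm$ of $p_\pm$. Glue $V_1$ to $V_2$ along $W_-$ only. We obtain a problem with two points $p_1\in V_1$ and $p_2\in V_2$ over $p_+$.

Let $D$ be a round ball about $p_+$ with closure in $W_+$. Replace by a plug a small coordinate ball of $V_1\setminus\Sigma_1$ lying over $D$, and denote the resulting problem by $P$. In $P$ there is a section $\sigma$ over $D$ through $p_2$. On the other hand, $p_1$ lies in a compact, connected set $T$ such that $\varphi(T)\subseteq D$ and $\varphi$ is not injective on $T$.

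Suppose that a marking of $P$ is a limit of points of closed leaves. By Lemma 3.1, there is a closed leaf whose problem $Y$ contains a neighbourhood of $\Sigma_1\cup\Sigma_2\cup T\cup\sigma(D)$ in $P$. Let $q:Y\to M$ be the corresponding covering of a closed manifold. Composing local inverses of $q$ with $\varphi$ gives an atlas of $M$ with transition maps in $\Gamma$.

Thus $M$ is a closed, strictly pseudoconvex CR manifold of dimension $2m-1\geqslant5$. By the theorem of Boutet de Monvel [6], smooth CR functions separate its points. Applying Lemma 9.1 to their pull-backs, we obtain $q(p_1)=q(p_2)$.

The two resulting charts at this point differ by an element of $\Gamma$ fixing $p_+$, and so they coincide. Since $D$ is simply connected, $q\circ\sigma$ has a lift $\tau:D\to Y$ with $\tau(p_+)=p_1$. The map $\varphi\circ\tau$ is locally given by elements of $\Gamma$ and is the identity near $p_+$. Hence $\tau$ is a section over $D$. The set $T$ now contradicts (U).

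The closure of the union of the closed leaves is therefore a proper subset of $\mathcal L$. By Lemma 7.1, it is a union of leaves. If it had non-empty interior, it would contain a dense leaf, which is absurd. $\square$

## 10 - Bibliography.

[1] Abert M., Biringer I., Unimodular measures on the space of all Riemannian manifolds, *Geom. Topol.* **26** (2022)

[2] Agol I., The virtual Haken conjecture, with an appendix by Agol, Groves and Manning, *Doc. Math.* **18** (2013), 1045–1087

[3] Alvarez S., Foliated Plateau problems, geometric rigidity and equidistribution of closed $k$-surfaces, arXiv:2502.07626

[4] Bergeron N., Haglund F., Wise D. T., Hyperplane sections in arithmetic hyperbolic manifolds, *J. London Math. Soc.* **83** (2011), 431–448

[5] Bergeron N., Wise D. T., A boundary criterion for cubulation, *Amer. J. Math.* **134** (2012), 843–859

[6] Boutet de Monvel L., Intégration des équations de Cauchy–Riemann induites formelles, *Séminaire Goulaouic–Lions–Schwartz* 1974–1975, Exp. 9

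[7] Espinar J. M., Gálvez J. A., Mira P., Hypersurfaces in $\mathbb H^{n+1}$ and conformally invariant equations: the generalized Christoffel and Nirenberg problems, *J. Eur. Math. Soc.* **11** (2009), 903–939

[8] Giralt A., Cubulation of Gromov–Thurston manifolds, *Groups Geom. Dyn.* **11** (2017)

[9] Gromov M., Foliated Plateau problem, Part I: Minimal varieties, *Geom. Funct. Anal.* **1** (1991), 14–79

[10] Haglund F., Wise D. T., Special cube complexes, *Geom. Funct. Anal.* **17** (2008), 1551–1620

[11] Kulkarni R. S., Pinkall U., A canonical metric for Möbius structures and its applications, *Math. Z.* **216** (1994), 89–129

[12] Labourie F., Problèmes de Monge–Ampère, courbes holomorphes et laminations, *Geom. Funct. Anal.* **7** (1997), 496–534

[13] Labourie F., Un lemme de Morse pour les surfaces convexes, *Invent. Math.* **141** (2000), 239–297

[14] Labourie F., Random $k$-surfaces, *Ann. of Math.* **161** (2005), 105–140

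[15] Lafont J.-F., Ruffoni L., Special cubulation of strict hyperbolization, arXiv:2206.03620

[16] Boggess A., *CR Manifolds and the Tangential Cauchy–Riemann Complex*, CRC Press, Boca Raton, (1991)

[17] Moore C. C., Ergodicity of flows on homogeneous spaces, *Amer. J. Math.* **88** (1966), 154–178

[18] Roller M., *Poc sets, median algebras and group actions*, Habilitationsschrift, Regensburg, (1998)

[19] Sageev M., Ends of group pairs and non-positively curved cube complexes, *Proc. London Math. Soc.* **71** (1995), 585–617

[20] Scott P., Subgroups of surface groups are almost geometric, *J. London Math. Soc.* **17** (1978), 555–565

[21] Sigmund K., Generic properties of invariant measures for Axiom A-diffeomorphisms, *Invent. Math.* **11** (1970), 99–109

[22] Smith G., Moduli of flat conformal structures of hyperbolic type, *Geom. Dedicata* **154** (2011), 47–80

[23] Smith G., Special Lagrangian curvature, *Math. Ann.* **355** (2013), 57–95

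[24] Smith G., On the asymptotic Plateau problem in Cartan–Hadamard manifolds, arXiv:2107.14670
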